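# Phase space conduits of transition between potential wells under general friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tubes that mediate transition across a rank-1 saddle in a Hamiltonian system have been found to contain more than 99% of the transitions in a damped experiment. We prove that, below an excess energy that does not depend on the damping strength, they contain all imminent transitions. This holds in any number of degrees of freedom, for friction that may be nonsmooth, time dependent, or unknown. For a given friction law, the damped conduit agrees, up to a sharp error, with the conservative tube of a lower energy. We derive the resulting transition fraction, which has a shifted threshold and, for dry friction, a universal square-root term. At higher energies containment can fail, and we compute the flux that the tube misses.

## I. Introduction

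Passage across a rank-1 saddle governs the transport of comets [1,2], chemical reactions [3], ship capsize [4], and snap-through buckling [5]. Without dissipation, the trajectories about to cross fill a tube bounded by the stable manifold of a normally hyperbolic invariant manifold (NHIM), and their flux is given by MacKay's formula [6]. Ross, BozorgMagham, Naik, and Virgin [7] tested this picture with a ball rolling on a four-well surface. The conservative tubes contained over 99% of the observed transitions, and the transition fraction grew at about the predicted rate. They argued that dissipation is negligible over one transition. That argument does not apply near threshold, where the energy lost is comparable to the excess energy.

Later work has treated linear viscous damping. Shrinking of the transition region was observed numerically in [5]. Zhong and Ross showed that in linearized systems with 2 and 3 degrees of freedom (DOF) the tube closes into an ellipsoid [8,9]. For nonlinear systems they identified the transition boundary with the stable manifold of the saddle and computed it numerically [10]; see also [11]. To our knowledge, there is no proof for nonlinear systems that the conservative tube contains the damped transitions, and no dissipative flux formula with an error bound valid down to threshold. With dry friction a trajectory can stop near the saddle, and the stable manifold theorem does not apply.

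In this paper, we prove both containment and a flux formula for nonlinear systems with N DOF. For friction of strength ε and small excess energy ΔE, the share of the conservative tube that still makes the transition is

$$
\left(1-\frac{\varepsilon W}{\Delta E}\right)_+^{N-1}+O(\sqrt{\Delta E}),\tag{1}
$$

uniformly in ε ≥ 0. Here $x_+=\max(x,0)$, and εW is the work done against friction along a single conservative orbit. We also find the next term, and verify the geometric hypothesis for the surface used in [7].

Two ideas come from earlier work. The energy lost along an orbit at the barrier energy is the basic parameter of Kramers turnover theory [12,13]. Integrating a perturbation against an adjoint solution is Melnikov's method [14], which has been applied to NHIMs under smooth non-conservative perturbations [15]. Our estimates differ in that they need no perturbed invariant manifold and remain uniform as the tube shrinks to a curve.

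## II. Separatrices in N DOF

Let $\mathcal H=\tfrac12p\cdot M(q)^{-1}p+V(q)$ be smooth, with compact sublevel sets, $M$ positive definite, and $q\in\mathbb R^N$, $N\ge2$. Put $n=N-1$ and $z=(q,p)$. The velocity is $v=M^{-1}p$, with norm $|v|^2=v\cdot Mv$. We measure energy from a nondegenerate rank-1 saddle, placed at $z=0$. The quadratic part of $\mathcal H$ there has the normal form

$$
\lambda q_1p_1+K_2,\qquad K_2=\sum_{k=2}^N\frac{\omega_k}{2}(q_k^2+p_k^2).
$$

We write $\phi_t$ for the conservative flow and $e^{tA}$ for its linearization at the saddle. No nonresonance condition is imposed.

**a. Bottleneck.** For any finite $k$, the saddle has locally invariant $C^k$ center-stable and center-unstable hypersurfaces. They are tangent to the corresponding eigenspaces and contain the local stable and unstable curves [16]. Take $k$ large. Choose coordinates $(u,s,w)$, equal to first order to $q_1$, $p_1$, and the bath coordinates, in which these hypersurfaces are $u=0$ and $s=0$ and the curves are the $s$-axis and the $u$-axis. Then

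$$
\dot u=\Lambda(z)u,\qquad \dot s=-\Lambda'(z)s,\qquad \Lambda(0)=\Lambda'(0)=\lambda .\tag{2}
$$

Along the $s$-axis, the variational equation within $u=0$ has matrix $A+O(e^{-\lambda t})$. Its forward propagators are therefore uniformly bounded, by Gronwall's inequality. For a solution $\delta z$, the quantity $d\mathcal H(\delta z)$ is constant while $d\mathcal H\to0$, so it is zero. Hence $\mathcal H(0,s,w)=O(|w|^2)$, and likewise $\mathcal H(u,0,w)=O(|w|^2)$.

Put $K=\mathcal H(u,0,w)+\mathcal H(0,s,w)-\mathcal H(0,0,w)$. Since $\mathcal H-K$ vanishes where $us=0$,

$$
\mathcal H=a(z)\,us+K,\qquad a=\lambda+O(|z|),\qquad K=(1+O(|z|))K_2(w).\tag{3}
$$

The bottleneck is

$$
\mathcal R=\{|u|\le\delta,\ |s|\le\delta,\ K_2(w)\le4\lambda\delta^2\}.
$$

We take δ so small that $\Lambda$, $\Lambda'$, and $-\partial\dot s/\partial s$ exceed $\lambda/2$ in $\mathcal R$. By (3), the face $K_2=4\lambda\delta^2$ is inaccessible at small energy. A transit trajectory enters through $s=\delta$ and leaves through $u=\delta$.

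**b. Reference orbit.** Let $z_*(t)$ be the branch of the stable curve with $s>0$, and let $v_*$ be its velocity. Let $\mathcal S$ be a closed hypersurface of configuration space that avoids the saddle. Our one geometric hypothesis is that $z_*$ meets $\mathcal S$, and that its last meeting, at $t=0$, is transverse.

The section $U$ consists of the states that cross $\mathcal S$ in this direction, including tangencies. We take δ so small that the projection of $\mathcal R$ avoids $\mathcal S$ and that $z_*$ enters $\mathcal R$ only once for $t\ge0$, at time $t_{\mathcal R}$.

If $v_*(t_0)=0$ for some $t_0>0$, reversibility would return the orbit to $\mathcal S$ at time $2t_0$. Thus $\sigma(t)=|v_*(t)|$ lies between two positive multiples of $e^{-\lambda t}$ for all $t\ge0$.

Fix any $t_1>t_{\mathcal R}$ such that $z_*$ avoids $U$ during $[t_{\mathcal R}-t_1,0)$. A trajectory starting on $U$ makes an *imminent transition* if it enters $\mathcal R$ through $s=\delta$ by time $t_1$, and that visit ends on $u=\delta$. The time spent in $\mathcal R$ is unrestricted.

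Define $u_t=u\circ\phi_{t_1-t}$ and $\Lambda_t=0$ for $t<t_1$. For $t\ge t_1$, put $u_t=u$ and $\Lambda_t=\Lambda$. Let

$$
G_*(t)=(as)(z_*(t_1))\,\exp\Big(-\int_0^t\Lambda_{t'}(z_*(t'))\,dt'\Big),
$$

which is comparable to $e^{-\lambda t}$. Along $z_*$, both $d\mathcal H$ and $G_*\,du_t$ are constant on solutions of the variational equation. By (3) they agree at $t_1$. Therefore

$$
G_*\,du_t=d\mathcal H,\qquad G_*\,\partial_pu_t=v_*\qquad\text{along }z_* .\tag{4}
$$

**c. Separatrix.** Near $z_*(0)$, the section has coordinates $(\mathcal H,\chi)$. Here $\chi\in\mathbb R^{2n}$ consists of positions on $\mathcal S$ and their conjugate momenta, centered at $z_*(0)$. By (4), the separatrix $u_0=0$ is a graph $\mathcal H=B(\chi)$ with $B(0)=0$ and $dB(0)=0$. Moreover, the *margin*

$$
m=\mathcal H-B(\chi)\quad\text{satisfies}\quad m=G_0u_0,\tag{5}
$$

where $G_0$ is a positive $C^2$ function, equal to $G_*(0)$ at $z_*(0)$.

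Let $\delta z(t)$ solve the variational equation with initial vector $(0,\chi)$. It is tangent to $u_t=0$, so it is bounded. Variation of constants gives

$$
\delta z(t)=e^{tA}L\chi+O\big(|\chi|(1+t)e^{-\lambda t}\big),\tag{6}
$$

where $L$ is a linear map into the bath space. The map $L$ is symplectic because the flow is.

By (3) and conservation of energy, the quadratic part $B_2$ of $B$ equals $(1+O(e^{-\lambda t}))K_2(\delta w(t))$. Letting $t\to\infty$ gives $B_2=K_2\circ L$, which is positive definite. The cross-section of the conservative tube and its volume are thus

$$
\mathcal T(E)=\{\chi: B(\chi)<E\},\qquad
\Phi(E)=\frac{(2\pi E_+)^n}{n!\,\omega_2\cdots\omega_N}\,(1+O(E_+)).\tag{7}
$$

This is the flux formula of [6]. The set $\mathcal T(E)$ is empty for $E\le0$.

## III. Model of the 2 DOF experimental system

We check the hypothesis of Sec. II b for the model of [7]. Its Lagrangian is $\frac7{10}(\dot x^2+\dot y^2+\dot H^2)-gH$, with $g=981$ cm/s² and height

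$$
H=h(x)+h(y)-\xi xy+H_0,\qquad h(x)=0.07x^2-1.017\sqrt{x^2+15.103},
$$

where $\xi=0.00656$. The section lies over the diagonal $x=y>0$. By reversibility, it suffices to follow the unstable curve of the saddle $(x_s,y_s)\approx(-0.332,6.116)$ to the diagonal.

Rescale time so that $5g/7=1$. Let $D$ be the depth below the saddle. The deepest wells, at $x=y\approx\pm6.556$, give $D<1.08$. With $q=(x,y)$, the motion at the saddle energy obeys

$$
\ddot q=-Q\nabla H,\qquad Q=\frac{1+\dot q\cdot\nabla^2H\,\dot q}{1+H_x^2+H_y^2},\qquad \dot x^2+\dot y^2+\dot H^2=2D .
$$

The speed is below 1.47 and the eigenvalues of $\nabla^2H$ exceed $-0.129$, so $Q>0$.

**a. Leaving the saddle.** Put $X=x-x_s$, $Y=y-y_s$, and $R=(\dot Y^2+0.1Y^2)^{1/2}$. We claim that

$$
R<0.042X,\qquad \dot X>0.27X\qquad\text{while }0<X\le4 .\tag{8}
$$

This holds near the saddle, where $R/X\to0.014$ and $\dot X/X\to0.345$, to three decimals. We show that neither inequality can be the first to become an equality.

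Suppose the non-strict inequalities hold. Then $|Y|\le0.133X$ and $5.58<y<6.65$. On this range $0.09<h''(y)<0.107$, so $H_y=kY-\xi X$ with $k$ between the same bounds. Also $H_x^2+H_y^2<0.07$, and the eigenvalues of $\nabla^2H$ are below 0.114. It follows that $0.67<Q<1.25$ and $|Qk-0.1|<0.04$.

The function $h(x_s)+h'(x_s)X-h(x)-0.043X^2$ vanishes with its derivative at $X=0$. It is first convex and then concave, and it is positive at $X=4$. It is therefore nonnegative on $[0,4]$, and

$$
D\ge0.043X^2-\xi X|Y|-0.0535Y^2\ge0.041X^2 .
$$

Thus $\dot X^2\ge(0.082/1.07-0.042^2)X^2>(0.27X)^2$. Next, $\ddot Y=Q(\xi X-kY)$ gives $\dot R\le0.0082X+0.064R$. At $R=0.042X$ this is less than $0.042\dot X$. This proves (8).

**b. Reaching the diagonal.** At $X=4$, the gap $d=y-x$ lies in $(1.9,3)$, and $\dot d<-0.9$. Since $h''>0$ on $[2.8,\infty)$,

$$
\ddot d=-Q\,[h'(y)-h'(x)+\xi d]<0\qquad\text{while }y>x\ge2.8 .
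$$

The coordinate $x$ cannot turn back before 6.13, because $H_x<0$ until then. A return to $x=2.8$ would therefore take a time of at least $(2.46+3.33)/1.47>3.9$. The gap closes sooner, within a time $3/0.9$. It closes with $\dot d<-0.9$, so the crossing is transverse.

The same bounds give $\int(\dot x^2+\dot y^2)\,dt>\int_0^40.27X\,dX+\tfrac12(0.9)(1.9)>3$. In physical units,

$$
\int_0^\infty p_*\cdot v_*\,dt>3\cdot\tfrac75\sqrt{5g/7}>111\ \mathrm{cm^2/s}.\tag{9}
$$

## IV. Dissipative setup

We return to N DOF and add a force:

$$
\dot q=\partial_p\mathcal H,\qquad \dot p=-\partial_q\mathcal H+F .
$$

Fix $\kappa>0$ and a continuous function $\rho(z)\ge0$ that is positive wherever $v\ne0$. We distinguish two cases.

*Case 1: unknown friction law.* Along each trajectory, $F$ is a measurable function of time with

$$
|F|\le\kappa\varepsilon,\qquad v\cdot F\le-\varepsilon\rho(z).\tag{10}
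$$

This includes any mixture of viscous, quadratic, and dry friction. The coefficients may depend on time or on the past motion, between fixed positive bounds.

*Case 2: known friction law.* In addition to (10), $F=\varepsilon f(z)$, with

$$
f=f_0(z)-\mu(z)\,p/|v| .\tag{11}
$$

Here $f_0$ and $\mu\ge0$ have Lipschitz first derivatives. At $v=0$, the factor $p/|v|$ may be any covector of norm at most one, which permits sticking [17]. We set

$$
\mu_0=\mu(0),\qquad W=-\int_0^\infty v_*\cdot f(z_*)\,dt>0 .\tag{12}
$$

For $f=-p$, $W$ is the action of the reference orbit. For $f=-p/|v|$, it is the length of that orbit in the mass metric.

Trajectories are absolutely continuous solutions on $[0,\infty)$, and need not be unique. Select one arbitrarily for each point of $U$ with energy ΔE. Let $\mathcal T_\varepsilon(\Delta E)$ be the set of points whose trajectory makes an imminent transition. Let $A_{\rm trans}$ be its volume, either inner or outer.

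We write $r=\sqrt{\Delta E}$. Constants may depend on the fixed data above, but not on ε, ΔE, or the trajectory.

**Lemma 1.** (i) *There is a constant $C_0$ such that, for small $\varepsilon>0$, a low-energy trajectory in $\mathcal R$ with $\pm u\ge C_0\varepsilon$ leaves through $u=\pm\delta$.*

(ii) *An imminent transition requires $\varepsilon\le C_*\Delta E$ for a constant $C_*$. Its starting point tends to $z_*(0)$ as $\Delta E\to0$, uniformly over all such trajectories.*

*Proof.* (i) By (2), $d|u|/dt\ge\lambda|u|/2-C\varepsilon$. For small ε the faces $|s|=\delta$ can only be crossed inward. The remaining face is inaccessible because energy does not increase.

(ii) The trajectory crosses $u=s$, where $\mathcal H\ge0$ by (3). Hence $\varepsilon\int\rho\,dt\le\Delta E$, with the integral taken up to the entry into $\mathcal R$.

Before entry, the trajectory covers a fixed distance $d_0>0$ in time at most $t_1$, with speed at most some $v_{\max}$. Its speed is therefore at least $d_0/(2t_1)$ for a total time of at least $d_0/(2v_{\max})$. This bounds $\int\rho\,dt$ from below and gives the first claim.

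Now take a sequence of imminent transitions with $\Delta E\to0$. Then $\varepsilon\to0$, so a subsequence converges on $[0,t_1]$ to a conservative orbit of energy zero. By (i), or by (2) if $\varepsilon=0$, the limit reaches $s=\delta$ with $u\ge0$. Equation (3) forces $u=0$ and $w=0$ there. The limit is thus a time shift of $z_*$, and the choice of $t_1$ makes the shift zero. ∎

Enlarge $C_*$ so that $C_*\ge1$ and, in Case 2, $C_*\ge1/W$. Theorems 1 and 2 below are then immediate if $\varepsilon>C_*\Delta E$. They follow from Lemma 1(ii), (2), and (5) if $\varepsilon=0$. We may therefore assume that $0<\varepsilon\le C_*r^2$ and that the trajectory starts near $z_*(0)$.

Along the trajectory, put

$$
G(t)=G_0\exp\Big(-\int_0^t\Lambda_{t'}(z(t'))\,dt'\Big),\qquad \nu(t)=G(t)\,\partial_pu_t(z(t)).
$$

Since $\frac{d}{dt}u_t=\Lambda_tu_t+\partial_pu_t\cdot F$, we have the exact balance

$$
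G(t)\,u_t(z(t))=m+\int_0^t\nu\cdot F\,dt' .\tag{13}
$$

Applied at $t_1$, this and Lemma 1(i) give a constant $C_1$ such that $m>C_1\varepsilon$ implies transition and $m<-C_1\varepsilon$ excludes it. In Case 2 we take $C_1>2W$.

It remains to study $|m|\le C_1\varepsilon$, where $\chi=O(r)$. Fix $C_2\ge C_0$ so large that $|u(z(t_1))|<C_2\varepsilon$. Let $\tau\le\infty$ be the first later time at which $|u|=C_2\varepsilon$. Transition occurs exactly when $\tau<\infty$ and $u(\tau)>0$.

**Lemma 2.** *For $|m|\le C_1\varepsilon$, small $r$, and $0\le t<\tau$,*

$$
z-z_*=O(r),\qquad z-z_*=\delta z+O(r^2(1+t)),\tag{14}
$$

$$
\nu=v_*+\nu_1+O(r^2e^{-\lambda t/2}).\tag{15}
$$

*Here $\nu_1=O(r(1+t)e^{-\lambda t})$ is linear in χ and independent of $F$. If $\tau<\infty$, then $G_*(\tau)\le2G(\tau)+r^2$.*

*Proof.* On $[0,t_1]$, (14) follows from Gronwall's inequality, since ΔE and $F$ are $O(r^2)$.

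On $[t_1,\tau)$ we have $u=O(r^2)$ and $\mathcal H\le r^2$, so (3) gives $w=O(r)$. Next,

$$
\tfrac{d}{dt}|s-s_*|\le-\tfrac\lambda2|s-s_*|+Cr,
$$

so $s-s_*=O(r)$. The deviation in $(s,w)$ then satisfies the variational equation within $u=0$, with a forcing term $O(r^2)$. The propagators are bounded, which completes (14).

By (14), $\log(G/G_*)$ is $O(r(1+t))$, and it is linear in χ up to $O(r^2(1+t)^2)$. Expanding ν and using (4) gives (15). Finally, $G_*(\tau)>2G(\tau)$ requires $\tau\ge c/r$ for some $c>0$, and then $G_*(\tau)\le r^2$. ∎

## V. Results

### A. Containment

**Theorem 1.** *In Case 1 there are constants $E_0,c,C>0$ such that, for every $\varepsilon\ge0$ and $0<\Delta E\le E_0$,*

$$
\mathcal T(\Delta E-C\varepsilon)\subset\mathcal T_\varepsilon(\Delta E)\subset\mathcal T(\Delta E-c\varepsilon).\tag{16}
$$

*In particular, every imminent transition starts inside the conservative tube of its own energy.*

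*Proof.* The first inclusion holds with $C=\max(C_1,1)$. For the second, it suffices to consider a transition with $|m|\le C_1\varepsilon$. Equation (13) gives $m>-\int_0^\tau\nu\cdot F\,dt$.

By Lemma 2, $\nu-v=O(r)$ and $\nu=O(e^{-\lambda t/2})$. Together with (10), these give the two bounds

$$
-\nu\cdot F\ge\varepsilon\rho(z)-C\varepsilon r,\qquad -\nu\cdot F\ge-C\varepsilon\min(r,e^{-\lambda t/2}).
$$

Use the first before $t_1$ and the second afterwards. Then

$$
\frac m\varepsilon>\int_0^{t_1}\rho(z)\,dt-Cr\log\frac1r .
$$

As $r\to0$, the right side tends uniformly to $\int_0^{t_1}\rho(z_*)\,dt>0$. ∎

### B. Transition fraction

**Theorem 2.** *In Case 2, put $E'=\Delta E-\varepsilon W$. There are constants $E_0,C>0$ such that, for every $\varepsilon\ge0$ and $0<\Delta E\le E_0$,*

$$
\mathcal T\big(E'-C\varepsilon\sqrt{\Delta E}\big)\subset\mathcal T_\varepsilon(\Delta E)\subset\mathcal T\big(E'+C\varepsilon\sqrt{\Delta E}\big),\tag{17}
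$$

$$
A_{\rm trans}=\Phi\Big(E'+c_n\frac{\varepsilon\mu_0}{\lambda}\sqrt{2E'_+}+O(\varepsilon\,\Delta E^{2/3})\Big),\tag{18}
$$

*where*

$$
c_n=\frac{\Gamma(\frac{n+1}2)\,\Gamma(n)}{\Gamma(\frac n2)\,\Gamma(n+\frac12)},\qquad c_1=\frac2\pi,\quad c_2=\frac23 .
$$

*Proof.* **a. The work integral.** Assume $|m|\le C_1\varepsilon$. By (11) and (14), $f(z)-f(z_*)=O(\min(1,r/\sigma))$. Hence (15) gives

$$
\nu\cdot f(z)=v_*\cdot f(z)+\nu_1\cdot f(z_*)+e(t),\qquad \int_0^\tau|e|\,dt=O(r^2\log^2r).
$$

With norms taken in the metric at the current position $q$, write

$$
v_*\cdot f(z)=\big[v_*\cdot f_0(z)-\mu(z)|v_*|_q\big]+\mu(z)\Psi,\qquad \Psi=|v_*|_q-\frac{v_*\cdot p}{|v|_q}.
$$

By (14), the bracket equals $v_*\cdot f(z_*)$, plus a term linear in χ of size $O(r\sigma)$, plus $O(r^2(1+t)\sigma)$.

For $v\ne0$ we have $\Psi=|v_*|_q(1-\cos\theta)$, where θ is the angle between $v$ and $v_*$. Let $v_b(t)$ be the velocity of the bath motion $e^{tA}L\chi$, and let $b(t)=O(r)$ be its norm at the saddle. We compare Ψ with

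$$
\Psi_0=\sigma-\frac{\sigma^2}{\sqrt{\sigma^2+b^2}} .
$$

Both Ψ and $\Psi_0$ are $O(\min(\sigma,r^2/\sigma))$. This remains true when $v=0$, since then $\sigma=O(r)$. The times at which $\sigma\ge r^{1/2}$ or $\sigma\le r^{3/2}$ therefore contribute $O(r^{3/2})$ to the integral of each.

At the remaining times, $t=O(\log(1/r))$. The reactive direction is orthogonal to the bath directions in the mass metric at the saddle. The direction of $v_*$ is within $O(\sigma)$ of it, and $M(q)=M(0)+O(\sigma+r)$. Thus (6) and (14) give

$$
v=v_*+v_b'+O\big(r(1+t)(\sigma+r)\big),
$$

where $v_b'$ has norm $b$ and is orthogonal to $v_*$ in the metric at $q$. The remainder is $o(\sigma)$, and $|v_*+v_b'|_q\ge|v_*|_q$. Normalizing $v$ therefore gives $\Psi-\Psi_0=O(r(1+t)(\sigma+r))$. Its integral over these times is $O(r^{3/2}\log(1/r))$.

Replacing $\mu(z)=\mu_0+O(\sigma+r)$ by $\mu_0$ adds an error $O(r^2\log(1/r))$. Altogether,

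$$
\int_0^\tau|\nu\cdot f+P|\,dt=O(r^{4/3}),\qquad P=-v_*\cdot f(z_*)+P_1-\mu_0\Psi_0,\tag{19}
$$

where $P_1=O(r(1+t)e^{-\lambda t})$ is linear in χ. The function $P$ is defined for all $t\ge0$ and depends only on $t$ and χ. We write

$$
\int_0^\infty P\,dt=W-I(\chi),\qquad I=\mu_0J-\int_0^\infty P_1\,dt,\qquad J=\int_0^\infty\Psi_0\,dt .
$$

Both $I$ and $J$ are $O(|\chi|)$.

**b. The criterion.** Since $r(1+t)\le1+r^2(1+t)^2$, we have

$$
\int_t^\infty|P|\,dt'\le C_3\,(G_*(t)+r^2),
$$

with $C_3$ independent of $C_2$. Choose $C_2\ge2C_3$. By (13) and (19),

$$
m-\varepsilon(W-I)=G(\tau)u(\tau)-\varepsilon\int_\tau^\infty P\,dt+O(\varepsilon r^{4/3}).
$$

If $\tau=\infty$, the first two terms on the right are absent. Otherwise Lemma 2 bounds the magnitude of the second by $|G(\tau)u(\tau)|+O(\varepsilon r^2)$.

The left side is therefore at least $-C\varepsilon r^{4/3}$ for a transition, and at most $C\varepsilon r^{4/3}$ for any other trajectory. In other words, the criterion for transition is

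$$
B(\chi)<E'+\varepsilon I(\chi),\tag{20}
$$

except where the two sides differ by $O(\varepsilon r^{4/3})$. Since $I=O(r)$, this proves (17).

**c. The volume.** Write $\chi=\varrho\hat\chi$ with $\varrho\ge0$ and $B_2(\hat\chi)=1$. By (17), only the layer $|B-E'|\le C\varepsilon r$ is in question. There $\varrho^2-E'_+=O(r^3)$, so $\varrho-\sqrt{E'_+}=O(r^{3/2})$.

The function $\Psi_0$ lies in $[0,\sigma]$ and is 1-Lipschitz in $b$. Hence

$$
|J(\chi)-J(\chi')|\le C\int_0^\infty\min(\sigma,|\chi-\chi'|)\,dt .
$$

We may thus replace $I(\chi)$ in (20) by $I(\sqrt{E'_+}\,\hat\chi)$ without enlarging the order of the error. If $E'\le r^3$, this quantity is $O(r^{3/2})$, and (18) follows.

If $E'>r^3$, the corrections to $E'$ in (20), including the error, have relative size $O(r^{1/3})$. The volume element is a constant times $B^{n-1}(1+O(\sqrt B))\,dB\,d\hat\chi$, where $d\hat\chi$ is normalized Liouville measure on $B_2=1$. Over the range of these corrections, its density is constant up to a factor $1+O(r^{1/3})$. Integrating along rays gives

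$$
A_{\rm trans}=\Phi\big(E'+\varepsilon\langle I\rangle+O(\varepsilon r^{4/3})\big),
$$

where the average is over $B_2=E'$. The linear part of $I$ averages to zero.

The map $L$ is symplectic, and $e^{tA}$ preserves Liouville measure on $K_2=E'$. So $b(t)$ has the same distribution at every $t$, and we may treat $b$ as constant in time when computing $\langle J\rangle$. Since $\dot\sigma=-\lambda\sigma(1+O(\sigma))$ for large $t$,

$$
\langle J\rangle=\frac1\lambda\Big\langle\int_0^\infty\Big(1-\frac{\sigma}{\sqrt{\sigma^2+b^2}}\Big)d\sigma\Big\rangle+O\big(r^2\log\tfrac1r\big)
=\frac{\langle b\rangle}{\lambda}+O\big(r^2\log\tfrac1r\big).
$$

The kinetic share $b^2/(2E')$ of the bath energy is the sum of squares of $n$ coordinates of a uniform point on $\mathbb S^{2n-1}$. It has the Beta$(n/2,n/2)$ distribution, so $\langle b\rangle=c_n\sqrt{2E'}$. This proves (18). ∎

Equations (7) and (17) give (1). When $\mu_0>0$, (18) shows that the order $\varepsilon\sqrt{\Delta E}$ in (17) cannot be improved. The square-root term arises because dry friction has a fixed magnitude. Close to the saddle it mostly opposes the bath oscillation, and little of it opposes the crossing.

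For $N=2$, let $T_{\rm po}=2\pi/\omega_2$, and let $A_E$ be the accessible area on the section. The transition fraction is

$$
p_{\rm trans}=\frac{T_{\rm po}}{A_E}\,(1+O(\Delta E))\left[E'+\frac{2\sqrt2}{\pi}\frac{\varepsilon\mu_0}{\lambda}\sqrt{E'_+}+O(\varepsilon\Delta E^{2/3})\right]_+ .\tag{21}
$$

At $\varepsilon=0$ this is the linear growth law of [7]. For small $\varepsilon>0$, imminent transitions begin only at $\Delta E=\varepsilon W+O(\varepsilon^{3/2})$.

By Sec. III, both theorems apply to the rolling ball. Suppose the damping ratio 0.025 reported in [7] is read as viscous damping, $f=-p$, of the well oscillations, whose frequencies exceed 8.3 s⁻¹. Then $\varepsilon>0.41$ s⁻¹, and (9) gives $\varepsilon W>45$ (cm/s)². This is comparable to the window of 40 to 140 (cm/s)² displayed there. We have not evaluated $E_0$ for this surface, so the comparison indicates only the scale of the correction.

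### C. Higher energies

Now fix any $\Delta E>0$ at which the conservative conduit persists, in the following sense.

- For energies near ΔE there is a compact bottleneck with faces $|u|=\delta$ and $|s|=\delta$. The functions $u,s$ are $C^2$ and satisfy the differential equations in (2) with continuous positive $\Lambda,\Lambda'$.
- The tube cuts $U$ transversally in a compact hypersurface $\mathcal C$ of the χ-space. Orbits from $\mathcal C$ lie on $u=0$, in the interior of the bottleneck, from some time $t_1$ on. Also $\nabla_\chi u_0\ne0$ on $\mathcal C$.

Near $\mathcal C$, transition means that the visit in progress at $t_1$ ends on $u=\delta$. Take $G_0=1$. Along the conservative orbit from $\chi\in\mathcal C$, define the Melnikov function

$$
\mathcal M(\chi)=-\int_0^\infty\nu\cdot f\,dt .
$$

**Theorem 3.** *In Case 2, within a small fixed neighborhood of $\mathcal C$, the transitions that start outside the conservative tube have volume*

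$$
\varepsilon\oint_{\mathcal C}\frac{(-\mathcal M)_+}{|\nabla_\chi u_0|}\,dS+o(\varepsilon)\qquad(\varepsilon\to0).\tag{22}
$$

*The points inside the tube that fail to transition obey the same formula with $\mathcal M_+$ in place of $(-\mathcal M)_+$.*

*Proof.* Lemma 1(i) still holds. The exit takes a time $O(\log(1/\varepsilon))$, during which the energy changes by $o(1)$. As before, only points with $u_0=O(\varepsilon)$ are in question.

Take a sequence of such points that converges to a point of $\mathcal C$ as $\varepsilon\to0$. On any interval $[0,T]$, their trajectories converge to the conservative orbit. That orbit is not an equilibrium, so its velocity vanishes only at isolated times. Dominated convergence in (13), with $u_0$ in place of $m$, gives

$$
G(T)u(T)=u_0-\varepsilon\mathcal M+o(\varepsilon)+O(\varepsilon e^{-cT}),\qquad G(T)=O(e^{-cT}).
$$

The same argument shows that $\mathcal M$ is continuous, and compactness makes the estimate uniform.

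Given $\eta>0$, take $T$ large and then ε small. If $|u_0-\varepsilon\mathcal M|>\eta\varepsilon$, then $|u(T)|>C_0\varepsilon$, and $u(T)$ has the sign of $u_0-\varepsilon\mathcal M$. That sign decides the outcome. The coarea formula gives both volumes. ∎

Missed transitions do occur. Take

$$
\mathcal H=\tfrac12(p_x^2+p_y^2-x^2+y^2),\qquad f=-\big(v_x+\tfrac12v_y,\ \tfrac12v_x+v_y\big),
$$

with the potential modified far away to be confining. Use the section $x=-1$, with $u=p_x+x$, $s=p_x-x$, $\delta>2$, and $t_1=0$.

On the tube, $v_x=e^{-t}$ and $v_y=\sqrt{2\Delta E}\cos(t+\varphi)$, while $\nu=(e^{-t},0)$. Therefore

$$
\mathcal M=\tfrac12+\tfrac12\sqrt{\Delta E}\,\cos(\varphi+\pi/4).
$$

For $\Delta E>1$ this is negative on an arc, so the missed area is of exact order ε. The restriction to low energy in Theorem 1 thus cannot be removed.

## VI. Conclusions

At low excess energy, the conservative tube contains every imminent transition, for any friction satisfying (10) and at any strength. A test that counts the transitions falling inside the tube is therefore insensitive to damping in this regime. Damping appears instead as an outer layer of the tube that fails to cross. Its width in energy is εW to leading order, and one conservative orbit determines it in any number of degrees of freedom.

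These results are theoretical. The threshold shift and the square-root term in (21) are predictions for future measurements, and the latter would distinguish dry from smooth friction. An explicit value of $E_0$ for the rolling-ball surface remains to be found.
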